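\documentclass[12pt,leqno]{amsart}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}

\newcommand{\rn}{{\mathbf R}^n}
\newcommand{\si}{\sigma}
\newcommand{\al}{\alpha}
\newcommand{\vp}{\varphi}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}

\title[Stefanov's bounds for rough symbols]
{A short proof of Stefanov's bounds for pseudodifferential operators
with rough symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stefanov proved that a scale invariant Besov condition in the frequency
variable makes a pseudodifferential operator bounded on $L^2$, with no
regularity in $x$, and that the condition is sharp. We derive the bound in
a few lines from Plancherel's theorem, the Cauchy--Schwarz inequality and
Fubini's theorem. The same computation gives $L^p$ bounds without
interpolation, including a strong type estimate at $p=1$. Sharpness is
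shown by a single symbol, which lies uniformly in every critical Sobolev
space $W^{p,n/p}$, $1<p\leq\infty$, and in particular in $H^{n/2}$.
\end{abstract}

\maketitle

\section{Introduction}
This note studies the operators
\begin{equation}
\label{eq:T}
T_\si f(x)=\int_{\rn}\si(x,\xi)e^{2\pi i x\cdot\xi}\hat f(\xi)\,d\xi
\end{equation}
for symbols $\si$ that are merely measurable in $x$.

The classical theory of Kohn--Nirenberg \cite{KN} and H\"ormander
\cite{Hor}, and the $L^2$ theorem of Calder\'on--Vaillancourt \cite{CV},
require derivatives in both variables. Ching's example \cite{Ching} shows
that the Mihlin condition
\begin{equation}
\label{eq:mihlin}
\sup_x|D_\xi^\al\si(x,\xi)|\leq C_\al|\xi|^{-|\al|},\qquad \xi\neq0,
\end{equation}
does not by itself imply $L^2$ boundedness. Positive results with no
regularity in $x$ were obtained by Kenig and Staubach \cite{KS}, under
pointwise conditions on the $\xi$ derivatives, and by Stefanov \cite{S},
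under averaged ones. Stefanov's bounds involve the scale invariant
quantities
\[
A_r(\si)=\sum_{l\in\mathbf Z}2^{ln/r}
\sup_x\|P_l^\xi\si(x,\cdot)\|_{L^r(\rn)},
\]
where $P_l^\xi$ is the Littlewood--Paley operator in $\xi$. These do not
detect polynomials in $\xi$; for instance $A_r(1)=0$. As is usual with
homogeneous Besov norms, the bounds therefore refer to symbols with
\begin{equation}
\label{eq:norm}
\si(x,\cdot)=\sum_{l\in\mathbf Z}P_l^\xi\si(x,\cdot)
\quad\text{in }\mathcal S'(\rn),\text{ for every }x.
\end{equation}
The proofs in \cite{S} also start from this identity.

The only earlier proof of the $L^2$ bound that we know is the one in
\cite{S}. It passes to the adjoint and tiles frequency space by cubes of
diameter $2^{-l}$. It then expands the symbol in a Taylor series on each
cube, uses orthogonality, and returns from point values to $L^2$ norms by a
second Taylor expansion. The $L^p$ bounds need two further endpoint
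arguments and interpolation. We use none of these steps. The kernel of the
$l$-th piece of the operator vanishes for $|x-y|>2^{l+1}$, so that piece is
dominated by an $L^2$ average of $f$ \emph{at one fixed scale}, and such an
average can simply be integrated.

The ingredients of this argument are old. Combining Cauchy--Schwarz with
Plancherel on dyadic pieces is the proof of Bernstein's theorem on
absolutely convergent Fourier transforms (see \cite{Herz}), and \cite{S}
uses it for the $L^\infty$ bound. Reduction to symbols with compact spectrum
is the method of Boulkhemair \cite{B}. The closest arguments are
Marschall's pointwise inequality \cite{M} (see Johnsen
\cite[Proposition~4.1]{J}) and the kernel estimates of Michalowski, Rule
and Staubach \cite{MRS}, both of which end with a Hardy--Littlewood maximal
function. Here that route would give $(M|f|^2)^{1/2}$, which is not bounded
on $L^2$. Our only change is to keep the scales separate until after the
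integration in $x$. This is possible because the supremum in $A_2(\si)$
stands inside the sum.

\subsection{$L^2$ and $L^p$ bounds - statement of results}
Let $c_n$ be the volume of a ball of radius $2$ in $\rn$. Our first
statement contains the main theorem of \cite{S}, namely Theorem~1 there.
(We follow the numbering of the arXiv version.)

\begin{theorem}[$L^2$ bounds]
\label{theo:1}
Every symbol $\si$ with \eqref{eq:norm} satisfies
\begin{equation}
\label{eq:L2}
\|T_\si\|_{L^2\to L^2}\leq c_n^{1/2}\sum_{l\in\mathbf Z}2^{ln/2}
\sup_x\|P_l^\xi\si(x,\cdot)\|_{L^2(\rn)}.
\end{equation}
On the other hand, in each dimension there is a symbol $\si$ which obeys
\eqref{eq:mihlin} for all $\al$ and has
\begin{equation}
\label{eq:sob}
\sup_x\|\si(x,\cdot)\|_{W^{p,n/p}}<\infty
\quad\text{for all }1<p\leq\infty,
\end{equation}
and for which $T_\si$ is unbounded on $L^2(\rn)$.
\end{theorem}

\noindent{\bf Remark:}
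\begin{enumerate}
\item In \cite{S}, sharpness is asserted for $p>2$, with a symbol that
depends on $p$. The case $p=2$ of \eqref{eq:sob} shows that a uniform
$H^{n/2}$ bound is not enough either, even together with \eqref{eq:mihlin}.
\item The same symbol shows that the sum in \eqref{eq:L2} cannot be replaced
by an $\ell^q$ norm for any $q>1$; see \eqref{eq:besov}.
\item For finite $p$, the example in \cite{S} is not in $L^p_\xi$, so only
its homogeneous Sobolev norm is finite. For our symbol both the homogeneous
and the inhomogeneous norms are finite.
\end{enumerate}

The method is not tied to the exponent $2$.

\begin{theorem}[$L^p$ bounds]
\label{theo:2}
Let $1\leq r\leq2$ and $r\leq p\leq\infty$. Every symbol $\si$ with
\eqref{eq:norm} satisfies
\[
\|T_\si\|_{L^p\to L^p}\leq c_n^{1/r}A_r(\si).
\]
\end{theorem}

\noindent{\bf Remark:}
\begin{enumerate}
\item The cases $r=2$ and $r=1$ give the first two estimates of
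\cite[Theorem~2]{S}, with weak type $(1,1)$ improved to strong type. The
case $r=p$ gives \cite[Corollary~1]{S}.
\item Theorem~2 of \cite{S} also records that $L^2$ boundedness and
\eqref{eq:mihlin} imply weak type $(1,1)$. With \eqref{eq:mihlin} assumed
for all $\al$, this is classical Calder\'on--Zygmund theory \cite{Stein},
which \cite{S} quotes and we do not reprove. Nor do we discuss the separate
results of \cite{S} on homogeneous and radial symbols.
\end{enumerate}

The last display of \cite[Theorem~2]{S} bounds $\|T_\si\|_{L^p\to L^p}$,
$1<p\leq2$, by $A_2(\si)$ and the constants in \eqref{eq:mihlin} with
$|\al|\leq[n/2]$. For $p<2$ this many derivatives do not suffice, so that
display cannot be retained as printed.

\begin{proposition}
\label{prop:1}
For each $1<p<2$ there is a symbol which satisfies \eqref{eq:norm},
$A_2(\si)<\infty$, and \eqref{eq:mihlin} for $|\al|\leq n/p$, and for which
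$T_\si$ is unbounded on $L^p(\rn)$.
\end{proposition}

\section{Preliminaries}
We write $\hat f(\xi)=\int f(x)e^{-2\pi ix\cdot\xi}dx$. Fix a smooth even
function $0\leq\chi\leq1$ on $\rn$, equal to $1$ for $|\xi|\leq1$ and to $0$
for $|\xi|\geq2$. Set $\vp=\chi-\chi(2\,\cdot)$ and
$\widehat{P_lh}=\vp(2^{-l}\cdot)\hat h$. The Fourier transform of $P_lh$ is
then supported in the ball
\[
B_l=\{z:|z|\leq2^{l+1}\},\qquad |B_l|=c_n2^{ln}.
\]
For $1<p<\infty$ and $s>0$ we use, as in \cite{S}, the Littlewood--Paley
form of the Sobolev norm,
\[
\|h\|_{W^{p,s}}=\|h\|_{L^p}+
\Big\|\Big(\sum_{l\geq0}2^{2ls}|P_lh|^2\Big)^{1/2}\Big\|_{L^p}.
\]
The homogeneous norm is the last term with the sum taken over all
$l\in\mathbf Z$. Also $H^s=W^{2,s}$ and $W^{\infty,0}=L^\infty$.

A symbol is a measurable function $\si$ on $\rn\times\rn$ such that each
$\si(x,\cdot)$ is integrable against some power of $1+|\xi|$. Operator norms
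are computed on Schwartz functions $f$. Put $\si_l=P_l^\xi\si$. Testing
\eqref{eq:norm} against $e^{2\pi ix\cdot\xi}\hat f(\xi)$ gives
\begin{equation}
\label{eq:sum}
T_\si f(x)=\sum_lT_{\si_l}f(x)\quad\text{for every }x.
\end{equation}

Condition \eqref{eq:norm} excludes nothing but a polynomial part. Indeed, if
$A_r(\si)<\infty$, then by Bernstein's inequality $\sum_l\si_l(x,\cdot)$
converges uniformly to a function that vanishes at infinity. Its difference
from $\si(x,\cdot)$ has Fourier transform supported at the origin, and so is
a polynomial. In particular \eqref{eq:norm} is then automatic if each
$\si(x,\cdot)$ tends to zero at infinity or belongs to some $L^s$,
$s<\infty$.

\section{$L^p$ estimates}
\subsection{$L^2$ estimates: Proof of \eqref{eq:L2}}
We may assume that each $a_l=\sup_x\|\si_l(x,\cdot)\|_{L^2}$ is finite. Let
$k_l(x,\cdot)$ be the inverse Fourier transform of $\si_l(x,\cdot)$. It
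vanishes outside $B_l$, and $\|k_l(x,\cdot)\|_{L^2}\leq a_l$ by Plancherel's
theorem. For each fixed $x$, the integral defining $T_{\si_l}f(x)$ is the
value at $x$ of a convolution:
\begin{equation}
\label{eq:kernel}
T_{\si_l}f(x)=\int_{B_l}k_l(x,z)f(x-z)\,dz.
\end{equation}
By the Cauchy--Schwarz inequality and Fubini's theorem,
\[
\int_{\rn}|T_{\si_l}f(x)|^2dx
\leq a_l^2\int_{\rn}\int_{B_l}|f(x-z)|^2\,dz\,dx
=c_n2^{ln}a_l^2\,\|f\|_{L^2}^2.
\]
Take square roots and sum in $l$, using \eqref{eq:sum}. This proves
\eqref{eq:L2}.\qed

\subsection{$L^p$ estimates: Proof of Theorem \ref{theo:2}}
Now let $a_l=\sup_x\|\si_l(x,\cdot)\|_{L^r}$. The Hausdorff--Young
inequality gives $\|k_l(x,\cdot)\|_{L^{r'}}\leq a_l$, so H\"older's
inequality in \eqref{eq:kernel} yields
\[
|T_{\si_l}f|^r\leq a_l^r\,\big(\mathbf 1_{B_l}*|f|^r\big).
\]
Since $p/r\geq1$, convolution with $\mathbf 1_{B_l}$ has norm at most
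$|B_l|$ on $L^{p/r}$. Hence
$\|T_{\si_l}f\|_{L^p}\leq c_n^{1/r}2^{ln/r}a_l\|f\|_{L^p}$, and we sum in
$l$ as before. When $p=\infty$, formulas \eqref{eq:sum} and
\eqref{eq:kernel} extend $T_\si$ to all bounded $f$, with the same
estimate.\qed

\section{Counterexamples}
\subsection{Sharpness in Theorem \ref{theo:1}}
As in Ching's example \cite{Ching} and its variant in \cite{S}, the operator
will move many separate frequency packets to the origin. We separate the
packets by logarithmic cutoffs, the classical device for showing that points
have zero capacity in critical Sobolev spaces (see \cite{AH}).

For $k\geq0$ define
\[
u_k(\xi)=4^{-k}\sum_{4^k<j\leq2\cdot4^k}\chi(2^j\xi),
\qquad
\Omega_k=\{\xi:2^{-4^{k+1}}<|\xi|<2^{-2\cdot4^k}\}.
\]
The average $u_k$ takes values in $[0,1]$. It equals $1$ for
$|\xi|\leq2^{-2\cdot4^k}$ and $0$ for $|\xi|\geq2^{-4^k}$. Thus
$u_k-u_{k+1}$ is nonnegative, equals $1$ on $\Omega_k$, and vanishes on
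every other $\Omega_m$. Choose points $\eta_k\in\Omega_k$ and set
\[
\si(x,\xi)=\sum_{k\geq0}e^{-2\pi ix\cdot\eta_k}
\big(u_k(\xi)-u_{k+1}(\xi)\big).
\]
The sum is locally finite in $\xi\neq0$, and $|\si(x,\xi)|\leq u_0(\xi)\leq1$
by telescoping. The total coefficient of $u_k$ has modulus at most $2$, so
for $\xi\neq0$
\begin{equation}
\label{eq:coef}
\si(x,\xi)=\sum_{j\geq1}\gamma_j(x)\chi(2^j\xi),
\qquad|\gamma_j(x)|\leq4/j.
\end{equation}

\smallskip
\noindent\emph{The operator is unbounded.}
Given $N$, take a Schwartz function $g\neq0$ with
$\eta_k+\supp\hat g\subset\Omega_k$ for $1\leq k\leq N$. The functions
$g_k(x)=e^{2\pi ix\cdot\eta_k}g(x)$ have disjoint Fourier supports. Since
$\si(x,\xi)=e^{-2\pi ix\cdot\eta_k}$ for $\xi\in\Omega_k$, we have
$T_\si g_k=g$. So $f=g_1+\dots+g_N$ satisfies
\[
\|f\|_{L^2}=N^{1/2}\|g\|_{L^2},\qquad\|T_\si f\|_{L^2}=N\|g\|_{L^2}.
\]

\smallskip
\noindent\emph{The Mihlin condition holds.}
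We have already seen that $|\si|\leq1$. If $|\al|\geq1$, then
$D^\al_\xi[\chi(2^j\xi)]$ vanishes unless $1\leq2^j|\xi|\leq2$. This leaves
at most two terms of \eqref{eq:coef}, each of size
$O(2^{j|\al|})=O(|\xi|^{-|\al|})$.

\smallskip
\noindent\emph{The Sobolev norms are bounded.}
The case $p=\infty$ is $|\si|\leq1$. Let $1<p<\infty$ and put
$b_m=2^{mn/p}\|P_m\chi\|_{L^p}$. This sequence is summable over $\mathbf Z$,
because $\|P_m\chi\|_{L^p}$ is bounded, and decays faster than any power of
$2^{-m}$ as $m\to+\infty$. The series \eqref{eq:coef} converges absolutely
in $L^p_\xi$, and $2^{ln/p}\|P_l[\chi(2^j\cdot)]\|_{L^p}=b_{l-j}$ by scaling.
Therefore
\[
2^{ln/p}\sup_x\|P_l^\xi\si(x,\cdot)\|_{L^p}
\leq4\sum_{j\geq1}\frac{b_{l-j}}{j}.
\]
The right side is the convolution of an $\ell^1$ sequence with $(1/j)$, so
\begin{equation}
\label{eq:besov}
\Big(2^{ln/p}\sup_x\|P_l^\xi\si(x,\cdot)\|_{L^p}\Big)_{l\in\mathbf Z}
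\in\ell^q\quad\text{for every }q>1.
\end{equation}
Take $q=\min(p,2)$. The inclusion $\ell^q\subset\ell^2$ and the triangle
inequality in $L^{p/q}$ give
\[
\Big\|\Big(\sum_l|h_l|^2\Big)^{1/2}\Big\|_{L^p}
\leq\Big(\sum_l\|h_l\|_{L^p}^q\Big)^{1/q}.
\]
Apply this to $h_l=2^{ln/p}P_l^\xi\si(x,\cdot)$. Together with
\eqref{eq:besov} and $\|\si(x,\cdot)\|_{L^p}\leq\|u_0\|_{L^p}$, it proves
\eqref{eq:sob}, as well as its homogeneous version. The proof of
Theorem~\ref{theo:1} is complete.\qed

\subsection{Proof of Proposition \ref{prop:1}}
Let $s=n/p$, so that $s>n/2$. With $\langle x\rangle=(1+|x|^2)^{1/2}$, put
\[
\si(x,\xi)=\langle x\rangle^{-s}e^{-2\pi ix\cdot\xi}\vp(\xi).
\]
This symbol is supported in $1/2\leq|\xi|\leq2$, and
$|D_\xi^\al\si|\leq C_\al\langle x\rangle^{|\al|-s}$. So it satisfies
\eqref{eq:norm}, and \eqref{eq:mihlin} for $|\al|\leq s$. Its inverse Fourier
transform in $\xi$ is $k(x,z)=\langle x\rangle^{-s}\hat\vp(x-z)$. Since
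$\langle z\rangle\leq2\langle x\rangle\langle x-z\rangle$, the norm
$\|\langle z\rangle^sk(x,z)\|_{L^2_z}$ is bounded uniformly in $x$. By
Plancherel's theorem $\|P_l^\xi\si(x,\cdot)\|_{L^2}\leq C(1+2^l)^{-s}$, and
hence $A_2(\si)<\infty$. However,
\[
T_\si f(x)=\langle x\rangle^{-n/p}\int_{\rn}\vp(\xi)\hat f(\xi)\,d\xi,
\]
which is not in $L^p$ unless the integral vanishes.\qed

\end{document}
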